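\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\Om}{\Omega}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\data}{\mathit{data}}
\def\YYint#1#2#3{{\setbox0=\hbox{$#1{#2#3}{\iint}$}\vcenter{\hbox{$#2#3$}}\kern-.51\wd0}}
\def\Yint#1{\mathchoice{\YYint\displaystyle\textstyle{#1}}{\YYint\textstyle\scriptstyle{#1}}%
{\YYint\scriptstyle\scriptscriptstyle{#1}}{\YYint\scriptscriptstyle\scriptscriptstyle{#1}}\!\iint}
\def\longdash{{-}\mkern-3.5mu{-}}
\def\fiint{\Yint\longdash}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
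\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of higher integrability]{A short proof of gradient higher integrability\\ for bounded solutions\\ to parabolic double-phase systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Chlebicka, Garain and Kim on gradient higher integrability of bounded solutions to degenerate parabolic double-phase systems in the range $2\le p<q\le p+\alpha$. The proof needs no phase separation, stopping time, Sobolev inequality or reverse H\"older inequality. It also removes the additional integrability assumption on the forcing term and gives an estimate without scaling deficit.
\end{abstract}

\keywords{Parabolic double-phase systems, higher integrability, Lipschitz truncation}
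\subjclass[2020]{35D30, 35K55, 35K65}
\maketitle

\section{Introduction}

A double-phase system has $p$-growth where a weight $a$ vanishes and $q$-growth where it is positive. Regularity of solutions depends on the gap $q-p$ and on the H\"older exponent $\alpha$ of the weight. For bounded solutions of elliptic problems the relevant condition is $q\le p+\alpha$, see \cite{CM,BCM}. In the parabolic case, higher integrability of the gradient goes back to Kinnunen and Lewis \cite{KL1} for $p$-Laplace systems, and to Kim, Kinnunen and Moring \cite{KKM} for double-phase systems with $q\le p+\frac{2\alpha}{n+2}$. The range $q\le p+\alpha$ for bounded solutions was reached by Kim and Oh \cite{KO} for homogeneous equations, and by Chlebicka, Garain and Kim \cite{CGK} for systems with a forcing term. There are later extensions to general growth \cite{KOS} and to H\"older continuous solutions \cite{Oh,SS}.

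The proofs in \cite{KO,CGK,KOS,Oh} share one scheme. A stopping time argument selects intrinsic cylinders of two kinds, a reverse H\"older inequality is proved for each kind, and a Vitali lemma is adapted to the resulting family. H\"ast\"o and Ok \cite{HO} showed that one kind of cylinder is enough. They keep the other steps, and for degenerate double-phase systems their result covers the range of \cite{KKM}. The purpose of this note is to prove the theorem of \cite{CGK} without this scheme.

Let $\Om\subset\RR^n$, $n\ge2$, be a bounded domain, let $T>0$ and $N\ge1$. The system in question is
\begin{equation}\label{eq}
u_t-\dv\mA(z,\na u)=-\dv(|F|^{p-2}F+a(z)|F|^{q-2}F)\quad\text{in }\Om_T=\Om\times(0,T)\,.
\end{equation}
Write $H(z,s)=s^p+a(z)s^q$. The Carath\'eodory field $\mA:\Om_T\times\RR^{Nn}\to\RR^{Nn}$ satisfies, for some $0<\nu\le L$, almost every $z$ and all $\xi$,
\begin{equation}\label{str}
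\mA(z,\xi)\cdot\xi\ge\nu H(z,|\xi|)\,,\qquad |\mA(z,\xi)|\le L(|\xi|^{p-1}+a(z)|\xi|^{q-1})\,.
\end{equation}
The weight $a$ is bounded and nonnegative, and for some $\alpha\in(0,1]$ and $c_a>0$ we have
\begin{equation}\label{gap}
|a(x,t)-a(x',t')|\le c_a\max\{|x-x'|^\alpha,|t-t'|^{\frac\alpha2}\}\,,\qquad 2\le p<q\le p+\alpha\,.
\end{equation}
We abbreviate $\|\cdot\|_\infty=\|\cdot\|_{L^\infty(\Om_T)}$ and $\data=(n,N,p,q,\nu,L,c_a,\|u\|_\infty)$.

\begin{theorem}\label{main}
Assume \eqref{str}, \eqref{gap} and $H(\cdot,|F|)\in L^1(\Om_T)$, and let $u$ be a bounded weak solution to \eqref{eq}. There are $\ep_0=\ep_0(\data)\in(0,1)$ and $c=c(\data)$ such that
\begin{equation}\label{main_est}
\fiint_{Q_r(z_0)}H(z,|\na u|)^{1+\ep}\,dz\le c\,H\Big(z_0,1+\frac{\|u\|_\infty}{r}\Big)^{1+\ep}+c\fiint_{Q_{4r}(z_0)}H(z,|F|)^{1+\ep}\,dz
\end{equation}
whenever $Q_{4r}(z_0)\subset\Om_T$, $r\in(0,1)$ and $\ep\in(0,\ep_0)$.
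\end{theorem}

\begin{remark}[The estimate of \cite{CGK}]
Put $A=(\|u\|_\infty/r)^p+\|a\|_\infty(\|u\|_\infty/r)^q+1$. We have $A\ge1$ and $H(z_0,1+\|u\|_\infty/r)\le2^q(1+\|a\|_\infty)A$. Since $|Q_r|\le c(n)$ and $X\le1+X^{1+q/2}$ for $X\ge0$, estimate \eqref{main_est} implies
\[
\iint_{Q_r(z_0)}H(z,|\na u|)^{1+\ep}\,dz\le cA^{1+\frac{q\ep}{p}}+c\left(\fiint_{Q_{4r}(z_0)}H(z,|F|)^{1+\ep}\,dz\right)^{1+\frac q2}
\]
with $c=c(\data,\|a\|_\infty)$. The same holds with the mean value on the left. This is the conclusion of \cite[Theorem~1.1]{CGK}. That theorem assumes in addition that $H(\cdot,|F|)\in L^{(n+p)/p}(\Om_T)$, and its constants depend on this norm. Here the assumption is not needed.
\end{remark}

{\bf Methods.} The proof rests on two observations. The first concerns the linear relation $u_t=\dv G$, into which we rewrite \eqref{eq}. It forces a cancellation: the integral of $G\cdot\na u$ over the set where $|\na u|$ or $|G|$ is large is controlled by the $s$-th powers of these functions, for any $s>1$ (Proposition~\ref{cancel}). By coercivity, this is already an inequality of Gehring type on level sets. The second observation is that a bounded function mollified at scale $1/\la$ has gradient of size at most $c\la$. Hence the level $|\na u|=\la$ can be studied separately on standard cylinders of radius about $1/\la$. On such a cylinder $H(\cdot,\la)$ is constant up to a fixed factor, so one linear change of variables serves for both phases. We index the levels by $|\na u|$ rather than by $H(z,|\na u|)$, so that all cylinders at a given level are congruent.

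Several ingredients are borrowed. Proposition~\ref{cancel} is proved by Lipschitz truncation, which Lewis \cite{Le} used for very weak solutions. Its parabolic form, including the treatment of the time derivative that we follow, is developed in \cite{KL2,DRW,DSSV}, and for double-phase systems in \cite{KKS}. The closest model for our use of it is the short proof of self-improving regularity of quasiregular mappings by Faraco and Zhong \cite{FZ}. In place of the Whitney extension of the parabolic papers we mollify with a variable radius, a classical device, see e.g.\ \cite{SU}. The role of the scale $1/\la$ for bounded solutions is known from \cite{CM,BCM}, and it appears in \cite{KO,CGK} as a bound on the stopping radius. The time scaling by $\la^2/H(z,\la)$ is that of \cite{KKM}. Its use in both phases, and space-time mollification instead of Steklov averages, are as in \cite{HO}. The final integration over levels goes back to Gehring \cite{Ge}. The only results we quote are the maximal theorem and the Lebesgue differentiation theorem.

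\medskip
{\bf Organization.} Section~\ref{sec:prelim} fixes notation and records the consequences of \eqref{str} and \eqref{gap}. Section~\ref{sec:energy} contains the energy estimates and Section~\ref{sec:level} the level set inequality. Theorem~\ref{main} is proved in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
For $z=(x,t)$ and $z'=(x',t')$ let $d(z,z')=\max\{|x-x'|,|t-t'|^{1/2}\}$. The open balls of this metric are the cylinders $Q_\rho(z)=B_\rho(x)\times(t-\rho^2,t+\rho^2)$, and $|Q_\rho|=c(n)\rho^{n+2}$. The operators $\na$ and $\dv$ act in space, $\fiint$ is a mean value, and $q'=q/(q-1)$. The parabolic maximal function is
\[
\mM g(z)=\sup_{Q_\rho(z')\ni z}\fiint_{Q_\rho(z')}|g|\,.
\]
Unless stated otherwise, $c$ depends only on $\data$.

\subsection{Auxiliary results}
The following facts hold in every doubling metric measure space, see \cite[Theorems~1.8 and~2.2]{He}.

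\begin{lemma}\label{HL}
Let $g\in L^s(\RR^{n+1})$ with $1<s<\infty$. Then $\|\mM g\|_{L^s}\le c(n,s)\|g\|_{L^s}$. For almost every $z$ we have $\fiint_{Q_\rho(z)}|g-g(z)|\to0$ as $\rho\to0$, and in particular $|g(z)|\le\mM g(z)$.
\end{lemma}

The continuity of $a$ and the bound $q\le p+\alpha$ enter only through the next lemma.

\begin{lemma}\label{freeze}
Let $K=1+18c_a(1+\|u\|_\infty)$, $\rho\in(0,1]$ and $0<\la\rho\le3(1+\|u\|_\infty)$. If $z,z'\in\Om_T$ and $d(z,z')\le6\rho$, then $H(z,\la)\le KH(z',\la)$.
\end{lemma}

\begin{proof}
Since $0<q-p\le\alpha\le1$ and $\rho\le1$,
\[
|a(z)-a(z')|\la^q\le6c_a\rho^\alpha\la^q\le6c_a(\la\rho)^{q-p}\la^p\le(K-1)\la^p\,.\qedhere
\]
\end{proof}

\subsection{Solutions}
We work in the same class as \cite{CGK}.

\begin{definition}
A map $u\in C(0,T;L^2(\Om,\RR^N))\cap L^q(0,T;W^{1,q}(\Om,\RR^N))$ is a weak solution to \eqref{eq} if $u_t=\dv G$ in the sense of distributions in $\Om_T$, where
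\[
G=\mA(z,\na u)-|F|^{p-2}F-a(z)|F|^{q-2}F\,.
\]
\end{definition}

For a weak solution we set
\[
w=\max\{|\na u|,|F|\}\,,\qquad h=H(z,w)\,,\qquad f=H(z,|F|)\,.
\]
Then $f\le h$ and $h\in L^1(\Om_T)$. By \eqref{str} and Young's inequality we have $G\cdot\na u\ge\frac\nu2H(z,|\na u|)-cf$. Therefore
\begin{equation}\label{G}
h\le\tfrac2\nu\,G\cdot\na u+cf\qquad\text{and}\qquad|G|\le(L+1)(w^{p-1}+aw^{q-1})\,.
\end{equation}
The second inequality shows that $|G|^{q'}$ is at most a multiple of $1+h$, so $G\in L^{q'}(\Om_T)$.

\section{Energy estimates}\label{sec:energy}

We begin with the standard energy identity.

\begin{lemma}\label{identity}
Let $V\subset\RR^{n+1}$ be open, let $\psi,\na\psi\in L^q(V)$ and $G,b\in L^{q'}(V)$, and suppose that $\psi_t=\dv G-b$ in $V$. Then for every $\eta\in C^1_0(V)$,
\[
\iint_V\eta\,G\cdot\na\psi\,dz=\iint_V\Big(\tfrac12|\psi|^2\pa_t\eta-G\cdot(\psi\otimes\na\eta)-\eta\,b\cdot\psi\Big)\,dz\,.
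\]
\end{lemma}

\begin{proof}
For smooth $\psi,G,b$, multiply the equation by $\eta\psi$ and integrate by parts. In general, mollify in space and time. This preserves the equation near the support of $\eta$. Every term passes to the limit by H\"older's inequality, because $q\ge2$.
\end{proof}

It yields a Caccioppoli inequality, which we need only on the largest cylinder.

\begin{lemma}\label{caccio}
Let $u$ be a bounded weak solution to \eqref{eq}, let $Q_{4r}(z_0)\subset\Om_T$ and $\mu\ge\max\{1,\|u\|_\infty/r\}$. Then
\[
\iint_{Q_{3r}(z_0)}h\,dz\le c\iint_{Q_{4r}(z_0)}\big(H(z,\mu)+f\big)\,dz\,.
\]
\end{lemma}

\begin{proof}
Take $\eta\in C_0^\infty(Q_{4r}(z_0))$ with $0\le\eta\le1$, $\eta=1$ on $Q_{3r}(z_0)$ and $r|\na\eta|+r^2|\pa_t\eta|\le c$. Apply Lemma~\ref{identity} with $\psi=u$, $b=0$ and the cut-off $\eta^q$. By \eqref{G},
\[
\iint_{Q_{4r}(z_0)}\eta^qh\,dz\le c\iint_{Q_{4r}(z_0)}\Big(\mu^2+\mu\,\eta^{q-1}(w^{p-1}+aw^{q-1})+f\Big)\,dz\,.
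\]
Since $(q-1)\frac p{p-1}\ge q$, Young's inequality bounds the middle term, including the constant in front, by $\frac12\eta^qh+cH(z,\mu)$. Absorb the first part and use $\mu^2\le H(z,\mu)$.
\end{proof}

\section{Level set inequality}\label{sec:level}

\subsection{A cancellation estimate}
In this subsection $u$ and $G$ are arbitrary functions related by $u_t=\dv G$, and no structure condition is imposed.

\begin{proposition}\label{cancel}
Let $U\subset\RR^{n+1}$ be bounded and open, and let $V=\{z:\overline{Q_1(z)}\subset U\}$. Suppose that $|u|\le1$, $\na u\in L^q(U)$, $G\in L^{q'}(U)$ and $u_t=\dv G$ in $U$. Put $g=\max\{|\na u|,|G|\}$, and let $S\subset U$ be a measurable set such that $g\le1$ almost everywhere in $U\setminus S$. Then for $s\in(1,q']$ and $\eta\in C_0^1(V)$ with $|\eta|+|\na\eta|+|\pa_t\eta|\le1$,
\[
\left|\iint_S\eta\,G\cdot\na u\,dz\right|\le c(n,N,s)\iint_S(1+g^s)\,dz\,.
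\]
\end{proposition}

\begin{proof}
Constants in this proof depend only on $n,N,s$. All functions are extended by zero.

\textbf{Step 1: Reduction.} Let $E=\{\mM g>2\}$. Since $\mM g\le1+\mM(g\chi_S)$, on $E$ we have $\mM(g\chi_S)>1$ and hence $\mM g\le2[\mM(g\chi_S)]^s$. Lemma~\ref{HL} gives
\[
|E|\le\iint_E\mM g\,dz\le c\iint_Sg^s\,dz\,.
\]
In particular $E^c=\RR^{n+1}\setminus E$ is not empty. Almost everywhere on $S\setminus E$ and on $E\setminus S$ we have $g\le2$. So the integrals of $\eta\,G\cdot\na u$ over $S$ and over $E$ differ by at most $4(|S|+|E|)$, and it is enough to prove
\begin{equation}\label{goal}
\left|\iint_E\eta\,G\cdot\na u\,dz\right|\le c\iint_E\mM g\,dz\,.
\end{equation}

\textbf{Step 2: Mollification.} Fix a nonnegative $\phi\in C_0^\infty(Q_1(0))$ with integral one. Put $\phi_\rho(x,t)=\rho^{-n-2}\phi(x/\rho,t/\rho^2)$ and $u_\rho=u*\phi_\rho$, which is smooth in $(z,\rho)$ for $\rho>0$. We have $\rho\,\pa_\rho\phi_\rho=-\dv(x\phi_\rho)-2\pa_t(t\phi_\rho)$. Using $u_t=\dv G$, we find in $V$, for $\rho\in(0,1]$,
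\begin{gather*}
\na u_\rho=\na u*\phi_\rho\,,\qquad\pa_tu_\rho=G*\na\phi_\rho\,,\\
\rho\,\pa_\rho u_\rho=-\na u*(x\phi_\rho)-2\,G*(t\na\phi_\rho)\,,
\end{gather*}
where the spatial indices are summed in the last three convolutions. It follows that
\begin{equation}\label{moll}
|\na u_\rho(z)|+\rho|\pa_tu_\rho(z)|+|\pa_\rho u_\rho(z)|\le c\min\Big\{\fiint_{Q_\rho(z)}g\,,\ \frac1\rho\Big\}\qquad\text{for }z\in V\,.
\end{equation}
The first bound comes from the formulas above. The second comes from differentiating the kernel in $u*\phi_\rho$ and using $|u|\le1$. Integrating the first bound for $\pa_\rho u_\rho$ in $\rho$, we obtain at every Lebesgue point $z\in V$ of $u$
\begin{equation}\label{poinc}
|u(z)-u_\rho(z)|\le c\rho\,\mM g(z)\qquad\text{for all }\rho\in(0,1]\,.
\end{equation}

\textbf{Step 3: Truncation.} For $\sigma\in(0,1)$ define, with the distance taken in the metric $d$,
\[
\delta(z)=\min\big\{1,\max\{\sigma,\dist(z,E^c)\}\big\}\,,\qquad v(z)=u_{\delta(z)}(z)\,.
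\]
The function $\delta$ is $1$-Lipschitz in $x$, and $\delta^2$ is $1$-Lipschitz in $t$. As $\delta\ge\sigma$, both $\delta$ and $v$ are locally Lipschitz, and $|\na\delta|\le1$, $\delta|\pa_t\delta|\le\frac12$ almost everywhere.

The minimum in \eqref{moll} is at most $2^{n+3}$ when $\rho=\delta(z)$. This is clear if $\delta(z)=1$. If $\delta(z)<1$, then $Q_{2\delta(z)}(z)$ contains a point of $E^c$, so the mean of $g$ over this cylinder is at most $2$. The chain rule, \eqref{moll} and \eqref{poinc} now give, almost everywhere in $V$,
\begin{equation}\label{trunc}
|\na v|+\delta|\pa_tv|\le c\,,\qquad|u-v|\le c\,\delta\,\mM g\,,\qquad|u-v|\le2\,.
\end{equation}

\textbf{Step 4: Testing.} Lemma~\ref{identity} with $\psi=u-v$ and $b=\pa_tv$ reads
\begin{equation}\label{test}
\iint_V\eta\,G\cdot\na u\,dz=\iint_VR_\sigma\,dz\,,
\end{equation}
where
\[
R_\sigma=\eta\,G\cdot\na v+\tfrac12|u-v|^2\pa_t\eta-G\cdot\big((u-v)\otimes\na\eta\big)-\eta\,\pa_tv\cdot(u-v)\,.
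\]
By \eqref{trunc} and $|G|\le\mM g$ we have $|R_\sigma|\le c\,\mM g$ almost everywhere, with $c$ independent of $\sigma$.

Let $z\in V\setminus E$ be a Lebesgue point of $u$, $\na u$ and $G$. Near $z$ we have $\delta=\sigma$ and $v=u_\sigma$. Thus $|u(z)-v(z)|\le c\sigma$ by \eqref{poinc}, and $\na v(z)\to\na u(z)$ as $\sigma\to0$. Moreover, since $\na\phi_\sigma$ has integral zero,
\[
\sigma|\pa_tv(z)|=\sigma|G*\na\phi_\sigma(z)|\le c\fiint_{Q_\sigma(z)}|G-G(z)|\longrightarrow0\,.
\]
Hence $R_\sigma\to\eta\,G\cdot\na u$ almost everywhere in $V\setminus E$. The convergence is bounded, because $\mM g\le2$ on this set. So the contributions of $V\setminus E$ to the two sides of \eqref{test} cancel in the limit, and
\[
\iint_E\eta\,G\cdot\na u\,dz=\lim_{\sigma\to0}\iint_{E\cap V}R_\sigma\,dz\,.
\]
Together with $|R_\sigma|\le c\,\mM g$ this proves \eqref{goal}.
\end{proof}

\subsection{The double-phase system}
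We now rescale a solution of \eqref{eq} so that Proposition~\ref{cancel} applies.

\begin{lemma}\label{level}
Let $u$ be a bounded weak solution to \eqref{eq}. Suppose that $\la\ge1$, $\rho\in(0,1]$, $\|u\|_\infty\le\la\rho\le1+\|u\|_\infty$ and $Q_{3\rho}(z_1)\subset\Om_T$. Then
\[
\iint_{Q_\rho(z_1)\cap\{w>\la\}}h\,dz\le c\iint_{Q_{3\rho}(z_1)\cap\{w>\la\}}\Big(h\sqrt{\la/w}+f\Big)\,dz\,.
\]
\end{lemma}

\begin{proof}
Let $S=Q_{3\rho}(z_1)\cap\{w>\la\}$ and $\La=(L+1)\sup_{Q_{3\rho}(z_1)}H(\cdot,\la)$. By Lemma~\ref{freeze},
\begin{equation}\label{La}
(L+1)H(z,\la)\le\La\le(L+1)KH(z,\la)\qquad\text{for }z\in Q_{3\rho}(z_1)\,.
\end{equation}
Put $\vartheta=\la^2\rho^2/\La$ and note that $\vartheta\le\rho^2$. With $z_1=(x_1,t_1)$, define
\[
\Phi(y,\tau)=(x_1+\rho y,\,t_1+\vartheta\tau)\,,\qquad\tilde u=\frac{u\circ\Phi}{\la\rho}\,,\qquad\tilde G=\frac\la\La\,G\circ\Phi\,.
\]
In $U=\Phi^{-1}(Q_{3\rho}(z_1))$ we have $|\tilde u|\le1$ and $\tilde u_\tau=\dv\tilde G$. Moreover,
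\[
\max\{|\na\tilde u|,|\tilde G|\}=g\circ\Phi\,,\qquad\text{where }\ g=\max\Big\{\frac{|\na u|}\la,\frac{\la|G|}\La\Big\}\,.
\]
By \eqref{G} and \eqref{La}, $g\le1$ on $Q_{3\rho}(z_1)\setminus S$.

Take $\eta\in C_0^\infty(Q_{2\rho}(z_1))$ with $0\le\eta\le1$, $\eta=1$ on $Q_\rho(z_1)$ and $\rho|\na\eta|+\rho^2|\pa_t\eta|\le c$. Since $\vartheta\le\rho^2$, the first derivatives of $\eta\circ\Phi$ are bounded by $c$, and closed unit cylinders centered in its support lie in $U$. Apply Proposition~\ref{cancel} to $\tilde u$, $\tilde G$, $\Phi^{-1}(S)$ and $(\eta\circ\Phi)/c$, with $s=\frac{2q-1}{2q-2}\in(1,q')$. In the original variables this gives
\begin{equation}\label{scaled}
\iint_S\eta\,G\cdot\na u\,dz\le c\La\iint_S(1+g^s)\,dz\,.
\end{equation}

On $S$ write $X=h/H(z,\la)$ and $Y=w/\la>1$. Then $Y^2\le Y^p\le X\le Y^q$, so $1$ and $|\na u|/\la$ are at most $Y\le X/Y$. By \eqref{G} and \eqref{La} we also have $\la|G|/\La\le X/Y$. Since $q(s-1)-s=-\frac12$,
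\[
\La(1+g^s)\le2\La X^sY^{-s}\le2\La XY^{q(s-1)-s}\le c\,h\sqrt{\la/w}\qquad\text{on }S\,.
\]
Insert this into \eqref{scaled}, and use $\eta h\le\frac2\nu\eta\,G\cdot\na u+cf$ from \eqref{G}.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

Fix $Q_{4r}(z_0)\subset\Om_T$ with $r\in(0,1)$, and let $0<\ep\le\frac1{2q}$. Cylinders written without a center are centered at $z_0$, and no constant depends on $\ep$. We may assume that $f\in L^{1+\ep}(Q_{4r})$. Set
\[
M=r+\|u\|_\infty\,,\qquad\la_0=\frac{3M}r\,,\qquad\zeta(z)=\min\Big\{1,\Big(2-\frac{d(z,z_0)}r\Big)_+\Big\}\,.
\]
Thus $\zeta=1$ on $Q_r$, $\zeta=0$ outside $Q_{2r}$, and $|\zeta(z)-\zeta(z')|\le d(z,z')/r$.

\subsection{Summation at a fixed level}
Let $\la\ge\la_0$ and $\rho=M/\la$, so that $\rho\le r/3$. Choose a maximal set of points $z_i\in Q_{2r}$ with mutual distances at least $\rho$. The cylinders $Q_\rho(z_i)$ cover $Q_{2r}$. The cylinders $Q_{3\rho}(z_i)$ lie in $Q_{3r}$, and no point belongs to more than $7^{n+2}$ of them, because the $Q_{\rho/2}(z_i)$ are disjoint. For $z\in Q_\rho(z_i)$ and $z'\in Q_{3\rho}(z_i)$, Lemma~\ref{freeze} and $4\rho/r\le2\la_0/\la$ give
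\[
\zeta(z)H(z,\la)^\ep\le2K\Big(\zeta(z')+\frac{\la_0}\la\Big)H(z',\la)^\ep\,.
\]
Multiply the inequality of Lemma~\ref{level} at $z_i$ by the supremum of $\zeta H(\cdot,\la)^\ep$ over $Q_\rho(z_i)$, and sum over $i$. Since $h\sqrt{\la/w}+f\le2h$ on $\{w>\la\}$, we obtain
\begin{equation}\label{sum}
\begin{split}
&\iint_{Q_{3r}\cap\{w>\la\}}\zeta\,h\,H(z,\la)^\ep\,dz\\
&\qquad\le c\iint_{Q_{3r}\cap\{w>\la\}}\Big(\zeta h\sqrt{\la/w}+\zeta f+\frac{\la_0}\la\,h\Big)H(z,\la)^\ep\,dz\,.
\end{split}
\end{equation}

\subsection{Proof of Theorem~\ref{main}}
Let $k>\la_0$, and write $h_k=H(z,\min\{w,k\})$ and $h_0=H(z,\la_0)$. We multiply \eqref{sum} by $\ep/\la$, integrate over $\la\in(\la_0,k)$ and apply Fubini's theorem. For fixed $z$ the variable $\la$ runs through the possibly empty interval $J=\{\la:\la_0<\la<\min\{w,k\}\}$. From $H\le\la\,\pa_\la H\le qH$ we get
\begin{gather*}
\frac{h_k^\ep-h_0^\ep}q\le\ep\int_JH(z,\la)^\ep\,\frac{d\la}\la\le h_k^\ep\,,\\
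\ep\int_J\sqrt{\la/w}\;H(z,\la)^\ep\,\frac{d\la}\la\le2\ep\,h_k^\ep\,,\\
\ep\int_J\frac{\la_0}\la\,H(z,\la)^\ep\,\frac{d\la}\la\le\ep\,h_0^\ep\int_{\la_0}^\infty\Big(\frac\la{\la_0}\Big)^{q\ep-1}\frac{d\la}\la\le h_0^\ep\,.
\end{gather*}
Consequently, for some $c_*=c_*(\data)\ge1$,
\begin{equation}\label{absorb}
\iint_{Q_{3r}}\zeta hh_k^\ep\,dz\le c_*\iint_{Q_{3r}}\big(\ep\,\zeta hh_k^\ep+\zeta fh_k^\ep+hh_0^\ep\big)\,dz\,.
\end{equation}
At each point either $4c_*f\le h$ or $h_k\le h<4c_*f$. Hence
\[
c_*fh_k^\ep\le\tfrac14hh_k^\ep+4c_*^2f^{1+\ep}\,.
\]
Choose $\ep_0=\min\{\frac1{2q},\frac1{4c_*}\}$ and let $\ep<\ep_0$. The left-hand side of \eqref{absorb} is finite, because $h$ is integrable and $h_k$ is bounded. We may therefore absorb the terms containing $hh_k^\ep$ and let $k\to\infty$. By monotone convergence,
\[
\iint_{Q_r}h^{1+\ep}\,dz\le c\iint_{Q_{3r}}\big(f^{1+\ep}+hh_0^\ep\big)\,dz\,.
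\]

Finally, let $\La_0=H(z_0,\la_0)$. Lemma~\ref{freeze} with $\rho=r$ gives $h_0\le K\La_0$ on $Q_{4r}$. By Lemma~\ref{caccio} with $\mu=\la_0$ and Young's inequality,
\[
\iint_{Q_{3r}}hh_0^\ep\,dz\le c\La_0^\ep\iint_{Q_{4r}}(\La_0+f)\,dz\le c\iint_{Q_{4r}}\big(\La_0^{1+\ep}+f^{1+\ep}\big)\,dz\,.
\]
Since $H(z,|\na u|)\le h$ and $\La_0\le3^qH(z_0,1+\|u\|_\infty/r)$, dividing by $|Q_r|$ gives \eqref{main_est}. \qed

\end{document}
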